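\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}
\title{A short proof of the asymptotic formula for the second moment
of $L$-series of cusp forms on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Bykovskii--Frolenkov formula for the second
moment of $L$-series of cusp forms of weight $2k\ge2$ and level $N$, with the
same uniform error term. Weight $2$ needs no separate treatment. The estimate
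stated by the same authors for the integrated moment is shown to fail, and a
corrected one is proved.
\end{abstract}

\section{Introduction}

Let $O_{2k}(N)$ be a basis of the space of holomorphic cusp forms of weight
$2k\ge2$ for $\Gamma_0(N)$, orthonormal for the norm
$\|f\|^2=\iint_{\Gamma_0(N)\backslash\mathbb H}|f(z)|^2y^{2k-2}dx\,dy$.
To a form $f(z)=\sum_{n\ge1}\rho_f(n)e(nz)$, where $e(x)=e^{2\pi ix}$, we attach
\[
L_f(s)=\sum_{n=1}^\infty\frac{\rho_f(n)}{n^{s+k-1/2}},\qquad
L_f^*(s)=\overline{L_f(\bar s)}.
\]
The series converges absolutely for $\Re s>1$ and continues to an entire
function. With $\gamma$ denoting Euler's constant, write
\begin{gather*}
W_{2k}(N;t)=\log N+2\gamma-2\log2\pi+\frac{\Gamma'}{\Gamma}(k+it)
+\frac{\Gamma'}{\Gamma}(k-it),\\
U_{2k}(t)=\sum_\pm\zeta(1\pm2it)\,g(\pm it),\qquad
g(z)=(2\pi)^{-2z}\frac{\Gamma(k+z)}{\Gamma(k-z)},
\end{gather*}
where $U_{2k}(0)$ is defined by continuity. Our main purpose is a new proof of
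the following result of Bykovskii and Frolenkov \cite[Theorem 1.1]{BF}.

\begin{Th}\label{T1}
For all positive integers $k,N$, all real $t$ and every $\eps>0$,
\[
\frac{\Gamma(2k-1)}{(4\pi)^{2k-1}}\sum_{f\in O_{2k}(N)}
\bigl|L_f(\tfrac12+it)\bigr|^2
=W_{2k}(N;t)+(-1)^k\delta_{1,N}U_{2k}(t)+V_1(k,N;t),
\]
where $\delta_{1,N}$ is the Kronecker symbol and
\[
V_1(k,N;t)\ll_\eps\frac{1+|t|}{kN}\bigl(kN(1+|t|)\bigr)^\eps.
\]
\end{Th}

The method also applies to the remainder $V_2(k,N;T)=\int_0^TV_1(k,N;t)\,dt$ of
the integrated moment. Let $N_1$ be the least positive integer whose square is
divisible by $N$.

\begin{Th}\label{T2}
For all positive integers $k,N$, all $T>1$ and every $\eps>0$,
\[
V_2(k,N;T)\ll_\eps
\left(\frac{T}{kN_1}+\min\Bigl\{1,\frac{T}{k\sqrt N}\Bigr\}\right)(kNT)^\eps.
\]
\end{Th}

In \cite[Theorem 1.2]{BF} the bound $V_2\ll_\eps T(kN)^{-1}(kNT)^\eps$ is stated
without restrictions. Theorem \ref{T2} gives this bound for fixed $N$, and also
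for squarefree $N$ when $T\ge kN$. It does not give it in general, and in
general the bound is false.

\begin{Th}\label{T3}
Fix $k\ge2$ and $\eps>0$. For every sufficiently large $N$ of the form $m^2+1$
there is $T\in(1,\sqrt N]$ such that $|V_2(k,N;T)|\ge N^{-\eps}$.
\end{Th}

The case $k=1$, $t=0$, $N$ prime of Theorem \ref{T1} is due to Bui \cite{Bui}.
For $k\ge2$ the theorem was obtained in \cite{BF0} from uniform estimates for
the hypergeometric function and an exact convolution formula. That formula goes
back to a 1994 preprint of Kuznetsov, to Bykovskii \cite{Byk}, and to Iwaniec
and Sarnak \cite[Theorem 17]{IS}; Wei \cite{Wei} has derived it for $N=1$ from
a relative trace formula. For $k=1$ its series diverge. This is overcome in
\cite{BF} by analytic continuation in the weight and then in two shifts, using
Voronoi summation in arithmetic progressions and uniform estimates for Bessel
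functions of imaginary order. The work of Balkanova and Frolenkov \cite{BalF}
on primitive forms relies on the same method for weight $2$.

Our proof uses no continuation in the weight, no Voronoi summation, and none of
these estimates for special functions. We insert the factor
$e^{-\sqrt{mn}/X}-e^{-X\sqrt{mn}}$ into the double Dirichlet series of the
moment. If $X$ is a large power of $2kN(1+|t|)$, the moment hardly changes, so
the factor never has to be removed. The resulting convolution formula converges
for every $k\ge1$. Its kernels are integrals of the Laplace transform of
$J_{2k-1}$, which is an algebraic function, and one integration by parts
estimates them in all parameters.

Two steps are taken over from \cite{BF} and proved again here: the use of the
functional equation of the periodic zeta function after the Petersson formula,
and the evaluation of the second main term by Gauss's sum. The first of these is
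also the basis of Bettin's treatment of the first moment \cite{Bet}. Our kernels
\eqref{I} are smoothed versions of integral representations found in
\cite[\S8]{BF} and \cite[\S4]{BalF}. In the latter an exponential factor is
introduced temporarily to justify an interchange of integrals.

The proof of Theorem \ref{T1} is complete at the end of Section 4.

\section{Auxiliary statements}

Throughout,
\[
\nu=2k-1,\qquad T\ge1,\qquad 0<|t|\le T,\qquad Q=2kNT.
\]
The value $t=0$ is recovered by continuity. We put
$\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$ and $\tau=\tau_0$. Complex powers take
their principal values. Unless stated otherwise, implied constants depend at
most on the exponents $\eps$ and $\theta$.

We need the following classical facts. The Petersson formula
\cite[Proposition 14.5]{IK} reads
\begin{equation}\label{Pet}
\frac{\Gamma(\nu)}{(4\pi)^{\nu}}\sum_{f\in O_{2k}(N)}
\frac{\overline{\rho_f(m)}\rho_f(n)}{(mn)^{k-1/2}}
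=\delta_{m,n}+2\pi(-1)^k\sum_{N|c}\frac{S(m,n;c)}{c}
J_\nu\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr),
\end{equation}
where $S(m,n;c)=\sum_{xy\equiv1\md c}e((mx+ny)/c)$. Weil's bound
$|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$ \cite[Corollary 11.12]{IK} and the
inequality $|J_\nu(r)|\le\min\{1,r\}$ give
\begin{equation}\label{Weil}
\frac{S(m,n;c)}{c}J_\nu\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr)\ll(mn)^{3/4}c^{-4/3}.
\end{equation}
The Fricke involution $\tilde f(z)=N^{-k}z^{-2k}f(-1/Nz)$ is unitary, $L_f$ has
polynomial growth in vertical strips, and \cite[Chapter 14]{IK}
\begin{equation}\label{FE}
\Lambda_f(s):=\bigl(\sqrt N/2\pi\bigr)^s\,\Gamma(s+k-\tfrac12)L_f(s)
=(-1)^k\Lambda_{\tilde f}(1-s).
\end{equation}

For integers $x$ and $c\ge1$ the series $\sum_{m\ge1}e(mx/c)m^{-s}$ is either
$\zeta(s)$ or continues to an entire function. It has polynomial growth in
vertical strips, and by Hurwitz's formula \cite[\S\S1.10--1.11]{BE} its
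continuation equals
\begin{equation}\label{Hur}
\Gamma(1-s)\sum_{\substack{a\equiv-x\md c\\ a\ne0}}
\Bigl(\frac{2\pi ia}{c}\Bigr)^{s-1}\qquad(\Re s<0).
\end{equation}
Gauss's summation formula \cite[\S2.8]{BE} states that, if $u$, $v$ and $w-u-v$
have positive real parts, then
\begin{equation}\label{Gauss}
\sum_{j=0}^\infty\frac{\Gamma(u+j)\Gamma(v+j)}{j!\,\Gamma(w+j)}
=\frac{\Gamma(u)\Gamma(v)\Gamma(w-u-v)}{\Gamma(w-u)\Gamma(w-v)}.
\end{equation}
The Mellin and Laplace transforms of the Bessel function are given by
\cite[\S\S13.24, 13.2]{Wat}
\begin{gather}
\int_0^\infty J_\nu(r)\Bigl(\frac r{4\pi}\Bigr)^{2z}dr=g(z)
\qquad(-1<\Re z<-\tfrac12),\label{Mel}\\
G(p):=\int_0^\infty J_\nu(r)e^{-pr}\frac{dr}{r}
=\frac1\nu\bigl(p+\sqrt{p^2+1}\bigr)^{-\nu}\qquad(\Re p>0).\label{Lap}
\end{gather}
Finally, by Stirling's formula,
\begin{equation}\label{Stir}
g(z)\ll(k+|z|)^{2\Re z}\qquad(-\tfrac23\le\Re z\le\tfrac32).
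\end{equation}

We now introduce a shift $s$ into the moment and its main terms:
\begin{gather*}
M(s)=M(s;t)=\frac{\Gamma(\nu)}{(4\pi)^{\nu}}\sum_{f\in O_{2k}(N)}
L_f\Bigl(\frac{1+s}2+it\Bigr)L_f^*\Bigl(\frac{1+s}2-it\Bigr),\\
\chi(s)=N^{-s}g\Bigl(it-\frac s2\Bigr)g\Bigl(-it-\frac s2\Bigr),\qquad
P(s)=\sum_\pm\zeta(1\pm2it)\,g\Bigl(\pm it-\frac s2\Bigr),\\
E(s)=M(s)-\zeta(1+s)-\chi(s)\zeta(1-s)-(-1)^k\delta_{1,N}P(s).
\end{gather*}
Only a crude bound for $E$ is required.

\begin{Le}\label{LE}
The function $E$ is holomorphic and of polynomial growth in the strip
$|\Re s|\le4/3$. Moreover $E(0)=V_1(k,N;t)$, and $E(s)\ll(Q|s|)^6$ for
$\Re s=\pm1/2$.
\end{Le}

\begin{proof}
Since $\chi(0)=1$, the poles at $s=0$ cancel. The value $E(0)$ follows from
$2\gamma-\chi'(0)=W_{2k}(N;t)$ and $P(0)=U_{2k}(t)$.

By \eqref{Pet} and \eqref{Weil}, $M(s)\ll1$ for $\Re s=3$. As $M$ does not depend
on the choice of orthonormal basis, \eqref{FE} gives $M(s;t)=\chi(s)M(-s;-t)$.
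Hence $M(s)\ll(Q|s|)^6$ for $\Re s=-3$, by \eqref{Stir}. The
Phragm\'en--Lindel\"of principle, applied to $M(s)(s+4)^{-6}$, gives the same
bound for $\Re s=\pm1/2$.

The other terms of $E$ are estimated by \eqref{Stir} and the trivial bound
$\zeta(z)-(z-1)^{-1}\ll|z|$ for $\Re z\ge1/2$. When $|t|<1/4$ we first apply the
maximum principle to $P$, which is holomorphic in $t$ in the disc $|t|\le1/4$.
\end{proof}

\section{A smoothed convolution formula}

Let $X\ge2$. For a function $\Psi$ of the variable $s$ put
\[
\av{\Psi}=\frac1{2\pi i}\int\limits_{\Re s=4/3}\Psi(s)\,\Gamma(s)
\bigl(X^s-X^{-s}\bigr)ds.
\]
In particular, $\omega(x):=\av{x^{-s}}=e^{-x/X}-e^{-xX}$ for $x>0$. In $\av E$ we
move the part containing $X^s$ to the line $\Re s=-1/2$, and the part containing
$X^{-s}$ to the line $\Re s=1/2$. By Lemma \ref{LE},
\begin{equation}\label{smooth}
V_1(k,N;t)=\av E+O\bigl(Q^6X^{-1/2}\bigr).
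\end{equation}
On the other hand, expanding $M$ into its Dirichlet series and using \eqref{Pet},
we find
\begin{equation}\label{MD}
\av M=\av{\zeta(1+s)}+(-1)^k\sum_{N|c}D_c,
\end{equation}
where
\[
D_c=\frac{2\pi}{c}\sum_{m,n\ge1}\frac{S(m,n;c)}{\sqrt{mn}}\Bigl(\frac mn\Bigr)^{it}
\phi_c\Bigl(\frac{4\pi\sqrt{mn}}{c}\Bigr),\qquad
\phi_c(r)=J_\nu(r)\,\omega\Bigl(\frac{cr}{4\pi}\Bigr).
\]
By \eqref{Weil} and $\omega(x)\ll(X/x)^3$, the sum over $c,m,n$ converges
absolutely and
\begin{equation}\label{Dc}
D_c\ll X^3c^{-4/3}.
\end{equation}

The function $\phi_c$ is smooth on $[0,\infty)$ and decays exponentially with all
its derivatives. Both of its factors vanish at $r=0$. Hence the Mellin transform
$\hat\phi_c(s)=\int_0^\infty\phi_c(r)r^{s-1}dr$ is holomorphic for $\Re s>-2$ and
decays faster than any power of $|s|$ in vertical strips. On the set
$\Omega=\{(p,q):\Re p\ge0,\ \Re q\ge0,\ pq\ne0\}$ define
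\[
\Phi_c(p,q)=\frac1{2\pi i}\int\limits_{\Re s=-3/2}\frac{\hat\phi_c(s)}{2^s}\,
\frac{\Gamma(\frac{1-s}2+it)}{p^{(1-s)/2+it}}\,
\frac{\Gamma(\frac{1-s}2-it)}{q^{(1-s)/2-it}}\,ds.
\]
By Stirling's formula the integrand is at most $|pq|^{-5/4}$ times an integrable
function of $s$, so $\Phi_c$ is continuous on $\Omega$. For $\Re p,\Re q>0$,
Mellin inversion and Euler's integral give
\begin{equation}\label{Phi}
\Phi_c(p,q)=\int_0^\infty\!\!\int_0^\infty\phi_c(2\sqrt{xy})
\Bigl(\frac xy\Bigr)^{it}e^{-px-qy}\frac{dx\,dy}{\sqrt{xy}}.
\end{equation}

\begin{Le}\label{Ldual}
We have, with an absolutely convergent sum over integers $a,b$,
\[
D_c=\delta_{1,c}\av P+\sum_{\substack{ab\equiv1\md c\\ ab\ne0}}\Phi_c(ia,ib).
\]
\end{Le}

\begin{proof}
By Mellin inversion,
\[
D_c=\frac{2\pi}{c}\cdot\frac1{2\pi i}\int\limits_{\Re s=2}\hat\phi_c(s)
\Bigl(\frac c{4\pi}\Bigr)^s\sum_{xy\equiv1\md c}\
\sum_{m\ge1}\frac{e(mx/c)}{m^{(1+s)/2-it}}\sum_{n\ge1}\frac{e(ny/c)}{n^{(1+s)/2+it}}\,ds.
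\]
Move the contour to $\Re s=-3/2$ and apply \eqref{Hur} to both series. Since
$(2\pi/c)(c/4\pi)^s(2\pi/c)^{s-1}=2^{-s}$, termwise integration gives the sum
over $a,b$. Poles are crossed only for $c=1$, at $s=1\pm2it$. They contribute
\[
\sum_\pm\frac{\zeta(1\pm2it)}{(4\pi)^{\pm2it}}\,\hat\phi_1(1\pm2it)
=\sum_\pm\zeta(1\pm2it)\av{\int_0^\infty J_\nu(r)\Bigl(\frac r{4\pi}\Bigr)^{\pm2it-s}dr},
\]
which equals $\av P$ by \eqref{Mel}.
\end{proof}

\begin{Rem}
This is where the second exponential in $\omega$ is needed. Without it, for $k=1$
the function $\hat\phi_c$ would have a pole at $s=-1$, exactly on the boundary of
the region where the series \eqref{Hur} converge absolutely.
\end{Rem}

The terms with $ab=1$ produce the remaining main term.

\begin{Le}\label{Lmain}
Let $B_c=\Phi_c(i,i)+\Phi_c(-i,-i)$. Then $B_c\ll(X/c)^{4/3}$ and
\[
\sum_{N|c}B_c=(-1)^k\av{\chi(s)\zeta(1-s)}.
\]
\end{Le}

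\begin{proof}
In \eqref{Phi} write $\omega(x)=\av{x^{-s}}$ and expand $J_\nu$ into its power
series. For real $p,q>1$ everything converges absolutely, and with $s_j=k+j-s/2$
we obtain
\begin{equation}\label{series}
\Phi_c(p,q)=\av{\Bigl(\frac{2\pi}{c}\Bigr)^s\sum_{j=0}^\infty
\frac{\Gamma(s_j+it)\Gamma(s_j-it)}{j!\,\Gamma(2k+j)}\,
\frac{(-1)^j}{p^{s_j+it}q^{s_j-it}}}.
\end{equation}
For $x>0$ we have
$|\Gamma(x)/\Gamma(x+iy)|^2=\prod_{l\ge0}\bigl(1+y^2/(x+l)^2\bigr)\ge1+y^2/x$.
Therefore
\begin{equation}\label{coef}
\frac{\Gamma(s_j+it)\Gamma(s_j-it)}{j!\,\Gamma(2k+j)}
\ll_{k,t}\frac{(j+1)^{-\Re s}}{(1+|s|)^2}\qquad(|\Re s|\le\tfrac43).
\end{equation}
Also $\Gamma(s)p^{s/2}q^{s/2}\ll|s|^{5/6}|pq|^{2/3}$ for $\Re s=4/3$ and
$(p,q)\in\Omega$. So the right side of \eqref{series} converges locally uniformly
on the part of $\Omega$ where $|p|,|q|\ge1$, and \eqref{series} holds there by
analytic continuation and continuity.

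For $p=q=\pm i$ the last fraction in \eqref{series} equals
$(-1)^ke^{\pm\pi is/2}$. Summing over $j$ by \eqref{Gauss}, we get
\[
B_c=(-1)^k\av{2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi s}2\cdot\chi(s)\Bigl(\frac Nc\Bigr)^s}.
\]
The estimate follows, because $N^s\chi(s)\ll1$ for $\Re s=4/3$ by \eqref{Stir}.
Summation over $c$ replaces $(N/c)^s$ by $\zeta(s)$, and it remains to use
$2(2\pi)^{-s}\Gamma(s)\cos(\pi s/2)\zeta(s)=\zeta(1-s)$.
\end{proof}

To describe the other terms, put
$F_c(z)=2\int_0^\infty\phi_c(r)\,r^{-1}\sin(rz)\,dr$ for real $z$, and
\begin{equation}\label{I}
\begin{aligned}
I_c^+(n)&=\int_{-\infty}^\infty F_c'(\sqrt n\cosh\xi)\cos(2t\xi)\,d\xi,\\
I_c^-(n)&=\int_{-\infty}^\infty F_c'(\sqrt n\sinh\xi)\cos(2t\xi)\,d\xi.
\end{aligned}
\end{equation}

\begin{Le}\label{Lker}
For positive integers $a,b$,
\[
\Phi_c(ia,\pm ib)+\Phi_c(-ia,\mp ib)=(b/a)^{it}I_c^\pm(ab).
\]
\end{Le}

\begin{proof}
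The substitution $x=re^\xi/2$, $y=re^{-\xi}/2$ in \eqref{Phi} gives
\[
\Phi_c(p,q)=\int_{-\infty}^\infty
\mathcal L\Bigl(\frac{pe^\xi+qe^{-\xi}}2\Bigr)e^{2it\xi}d\xi,\qquad
\mathcal L(w)=\int_0^\infty\phi_c(r)e^{-wr}dr.
\]
The function $(1+|w|)\mathcal L(w)$ is continuous and bounded for $\Re w\ge0$, so
the identity extends to $\Omega$ by dominated convergence. Now shift $\xi$ by
$\frac12\log(b/a)$ and note that $\mathcal L(iz)+\mathcal L(-iz)=F_c'(z)$ is even.
\end{proof}

\begin{Th}\label{Tconv}
For every $k\ge1$ and $X\ge2$ we have $\av E=(-1)^k\sum_{N|c}R_c$, where
\[
R_c=\sum_{\substack{n\ge2\\ n\equiv1\md c}}\tau_{it}(n)I_c^+(n)
+\sum_{\substack{n\ge1\\ n\equiv-1\md c}}\tau_{it}(n)I_c^-(n).
\]
If $X=Q^{14}$, then
\begin{equation}\label{conv}
V_1(k,N;t)=(-1)^k\sum_{N|c,\ c\le X^{12}}R_c+O(Q^{-1}).
\end{equation}
\end{Th}

\begin{proof}
By Lemmas \ref{Ldual} and \ref{Lker}, $D_c=\delta_{1,c}\av P+B_c+R_c$. The
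identity now follows from \eqref{MD} and Lemma \ref{Lmain}. That lemma and
\eqref{Dc} also give $R_c\ll X^3c^{-4/3}$ for $c>1$, so the terms with $c>X^{12}$
contribute $O(1/X)$. Together with \eqref{smooth} this proves \eqref{conv}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section and the next, $X=Q^{14}$, $c\le X^{12}$ and $Y=X^{13}=Q^{182}$.
By \eqref{Lap},
\begin{equation}\label{FG}
F_c(z)=2\,\Im\bigl(G(\alpha-iz)-G(\beta-iz)\bigr),\qquad
0<\alpha=\frac{c}{4\pi X}<\beta=\frac{cX}{4\pi}<Y.
\end{equation}

\begin{Le}\label{LF}
Let $0\le\theta\le1$. Then
\[
F_c(z)\ll\frac{Y^\theta}{k(1+|z|)^{1+\theta}}\quad(z\in\mathbb R),\qquad
F_c'(z)\ll\frac{Y^\theta}{k|z|^{2+\theta}}\quad(|z|\ge\sqrt2).
\]
\end{Le}

\begin{proof}
The function $w=p+\sqrt{p^2+1}$ continues holomorphically to the complement of the
segment $[-i,i]$, as the root of $w-1/w=2p$ with $|w|>1$. Clearly $|w|\ge|p|$, so
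$|G(p)|\le k^{-1}\min\{1,|p|^{-1}\}$. In particular $F_c\ll1/k$. By Cauchy's
inequality, $G^{(j)}(p)\ll k^{-1}|p|^{-1-j}$ for $|p|\ge\sqrt2$ and $j\le2$. We may
estimate the difference in \eqref{FG} either termwise or by integrating the
derivative from $\alpha$ to $\beta$. This gives
\[
F_c^{(j)}(z)\ll k^{-1}|z|^{-1-j}\min\{1,Y/|z|\}\qquad(|z|\ge\sqrt2,\ j=0,1),
\]
and the minimum is at most $(Y/|z|)^\theta$.
\end{proof}

\begin{Le}\label{LI}
Let $0<\theta\le1$. Then
\[
I_c^+(n)\ll\frac{Y^\theta}{k\,n^{1+\theta/2}}\quad(n\ge2),\qquad
I_c^-(n)\ll\frac{Y^\theta T^{1+\theta/2}}{k\,n^{1+\theta/4}}\quad(n\ge1).
\]
\end{Le}

\begin{proof}
The first estimate is immediate from Lemma \ref{LF}, since
$\sqrt n\cosh\xi\ge\sqrt2$. For the second we integrate by parts:
\[
I_c^-(n)=-\frac1{\sqrt n}\int_{-\infty}^\infty F_c(\sqrt n\sinh\xi)
\Bigl(\frac{\cos2t\xi}{\cosh\xi}\Bigr)'d\xi.
\]
The derivative is $\ll T\min\{1,T|\xi|\}\le T(T|\xi|)^{\theta/2}$. As
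$|\sinh\xi|\ge|\xi|$, Lemma \ref{LF} yields
\[
I_c^-(n)\ll\frac{Y^\theta T^{1+\theta/2}}{k\sqrt n}\int_0^\infty
\frac{\xi^{\theta/2}\,d\xi}{(1+\sqrt n\,\xi)^{1+\theta}}
\ll\frac{Y^\theta T^{1+\theta/2}}{k\,n^{1+\theta/4}}.\qedhere
\]
\end{proof}

Each term $I_c^\pm(n)$ in \eqref{conv} has $n=dN\pm1\ge dN/2$ with $d\ge1$, and for
given $d$ there are at most $\tau(d)$ values of $c$. Since
$\tau(d)\tau(n)\ll(dN)^{\theta/8}$, Lemma \ref{LI} gives
\[
V_1(k,N;t)\ll\frac{T(TY)^\theta}{k}\sum_{d=1}^\infty\frac1{(dN)^{1+\theta/8}}+\frac1Q
\ll\frac{T}{kN}\,Q^{183\theta}.
\]
Taking $T=1+|t|$ and $\theta=\min\{1,\eps/183\}$, we obtain Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

We integrate \eqref{conv} over $0<t\le T$, noting that $X$ and $F_c$ do not depend
on $t$. The bound for $I_c^+$ in Lemma \ref{LI} has no factor $T$, so these terms
contribute $O(Q^\eps T/kN)$. By the same lemma with $\theta=1$, the terms $I_c^-(n)$
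with $n>Q^{1000}$ add up to $O(YT^{3/2}Q^{-200})=O(1/Q)$ for each $t$. A given $n$
occurs for at most $\tau(n+1)$ values of $c$. Hence
\begin{equation}\label{V2}
V_2(k,N;T)\ll Q^\eps\frac{T}{kN}+Q^\eps
\sum_{\substack{a\ge b\ge1,\ ab\le Q^{1000}\\ ab\equiv-1\md N}}K(a,b),
\end{equation}
where
\[
K(a,b)=\max_{c\le X^{12}}\left|\int_0^T\cos\Bigl(t\log\frac ab\Bigr)I_c^-(ab)\,dt\right|.
\]

\begin{Le}\label{LK}
Let $h=a-b\ge0$ and $n=ab\le Q^{1000}$. Then
\begin{equation}\label{K1}
K(a,b)\ll\frac{T\log Q}{kb(1+h)}.
\end{equation}
If $h\le b$ and $h\ne2$, then also
\begin{equation}\label{K2}
K(a,b)\ll\frac{\log Q}{1+h}.
\end{equation}
\end{Le}

\begin{proof}
Put $\xi_0=\frac12\log(a/b)$ and $\kappa(x)=\sin(2Tx)/2x$. Since $F_c'$ is even,
the integral in the definition of $K$ equals
\begin{equation}\label{Kint}
\int_{-\infty}^\infty F_c'(\sqrt n\sinh\xi)\,\kappa(\xi-\xi_0)\,d\xi.
\end{equation}
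Let $u=n^{-1/2}+|\xi|$ and $v=T^{-1}+|\xi-\xi_0|$, so that $\kappa(\xi-\xi_0)\ll1/v$
and $\kappa'(\xi-\xi_0)\ll T/v$. Integrating by parts as before and using Lemma
\ref{LF} with $\theta=0$, we find
\[
K(a,b)\ll\frac T{kn}\int_{-\infty}^\infty\frac{d\xi}{uv\cosh\xi}
=\frac T{kn}\int_{-\infty}^\infty\Bigl(\frac1u+\frac1v\Bigr)\frac{d\xi}{(u+v)\cosh\xi}.
\]
As $u+v\ge n^{-1/2}+\xi_0\ge(1+h)/2a$, this proves \eqref{K1}.

Next, $|G'(p)|\le|p^2+1|^{-1/2}$ by \eqref{Lap}, so $F_c'(z)\ll|z^2-1|^{-1/2}$ by
\eqref{FG}. Substitute $z=\sqrt n\sinh\xi$ in \eqref{Kint}; then
$d\xi=dz/\sqrt{n+z^2}$, and $\xi_0$ corresponds to $z=h/2$. If $h\le b$, then
$h\le\sqrt n$, and the mean value theorem gives
$|\xi-\xi_0|\gg|z-h/2|/\sqrt{n+z^2}$. Thus
\[
K(a,b)\ll\int_{-\infty}^\infty\frac{dz}{|z^2-1|^{1/2}\,(T^{-1}+|z-h/2|)}.
\]
If $h\ne2$, then $|z^2-1|^{1/2}\gg1+h$ on the interval $|z-h/2|\le(1+h)/16$. Outside
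this interval $|z-h/2|\gg1+h+|z|$. Both ranges therefore contribute
$O(\log Q/(1+h))$.
\end{proof}

For $h>b$ we have $b(1+h)\ge n/2$, so by \eqref{K1} these terms contribute
$O(Q^\eps T/kN)$ to the sum in \eqref{V2}.

Now fix $h$ and consider the solutions $b\ge h$ of $b(b+h)\equiv-1\md N$. If $b_0$
is one of them, then every other satisfies $N\mid(b-b_0)(b+b_0+h)$. For each prime
power $p^l$ exactly dividing $N$, it follows that $b\equiv b_0$ or $b\equiv-b_0-h$
modulo $p^{\lceil l/2\rceil}$. So the solutions lie in at most $\tau(N)$ residue
classes modulo $N_1$. By \eqref{K1}, those with $b\ge N_1/2$ contribute
\[
\ll\frac{Q^\eps}{1+h}\cdot\frac{T}{kN_1}.
\]
At most $\tau(N)$ solutions have $b<N_1/2$. For these $h\ne2$, since otherwise
$N\mid(b+1)^2$ and $N_1\le b+1\le2b$. They also satisfy $2b^2\ge n\ge N/2$. By
\eqref{K1} and \eqref{K2} they contribute
\[
\ll\frac{Q^\eps}{1+h}\min\Bigl\{1,\frac T{k\sqrt N}\Bigr\}.
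\]
Summing over $h\le Q^{1000}$ and using $N_1\le N$, we obtain Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T3}}

Let $k\ge2$ and $N\ge3$. We first remove the smoothing, keeping $k,N,t$ fixed. In
Theorem \ref{Tconv}, $R_c$ is the sum of $\Phi_c(ia,ib)$ over $ab\equiv1\md c$ with
$|ab|\ge2$. Inserting \eqref{series}, we get $\av E=\av\Psi$, where $\Psi(s)$ is a
sum over $c,a,b,j$ that does not depend on $X$. Since $c\mid ab-1$, it follows from
\eqref{coef} that for $-1/2\le\Re s\le4/3$ its terms are
\[
\ll_{k,t}|ab|^{-4/3}\,(j+1)2^{-j}\,(1+|s|)^{-2}e^{\pi|\Im s|/2},
\]
and that the sum converges absolutely. Moving the contours as in \eqref{smooth} and
letting $X\to\infty$, we obtain $E(0)=\Psi(0)$, that is,
\begin{equation}\label{exact}
V_1=2\sum_{d=1}^\infty\tau(d)\left(\tau_{it}(dN+1)H\Bigl(\frac1{dN+1}\Bigr)
+\cosh(\pi t)\,\tau_{it}(dN-1)H\Bigl(\frac{-1}{dN-1}\Bigr)\right),
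\end{equation}
where
\[
H(y)=\sum_{j=0}^\infty\frac{|\Gamma(k+j+it)|^2}{j!\,\Gamma(2k+j)}\,y^{k+j}.
\]
This is the known convolution formula; compare \cite[(3.1)]{BF}.

Fix $0<\delta<1/8$; from now on implied constants may depend on $k$ and $\delta$.
Let $N=m^2+1$ be large, $T_0=N^{1/2-2\delta}$, $T_1=N^{1/2-\delta}$ and
$T_0\le t\le T_1$. The ratio of consecutive coefficients of $H$ is at most $k+t^2$.
So for $|y|\le1/(N-1)$ Stirling's formula gives
\[
2\cosh(\pi t)H(y)=\frac{2\pi t^\nu}{\Gamma(2k)}\,y^k\bigl(1+O(N^{-2\delta})\bigr).
\]
Since $\sum_d\tau(d)\tau(dN\pm1)(dN\pm1)^{-k}\ll N^{\delta/2-k}$, formula
\eqref{exact} becomes
\[
(-1)^k\frac{\Gamma(2k)}{2\pi t^\nu}V_1(k,N;t)=A(t)+O(N^{-k-\delta}),\qquad
A(t)=\sum_{d=1}^\infty\frac{\tau(d)}{(dN-1)^k}\sum_{ab=dN-1}\cos\Bigl(t\log\frac ab\Bigr).
\]
The integral $\int_0^{T_1}(1-t/T_1)\cos(\lambda t)\,dt$ is nonnegative for all real
$\lambda$ and equals $T_1/2$ for $\lambda=0$. Keeping only the term $a=b=m$, we see
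that
\[
\int_0^{T_1}\Bigl(1-\frac t{T_1}\Bigr)A(t)\,dt\ge\frac{T_1}{2N^k}.
\]
The range $t\le T_0$ contributes $O(T_0N^{\delta/2-k})=o(T_1N^{-k})$ here. Therefore
\[
\left|\int_{T_0}^{T_1}\Bigl(1-\frac t{T_1}\Bigr)t^{-\nu}\,V_1(k,N;t)\,dt\right|
\gg\frac{T_1}{N^k}.
\]
The factor $(1-t/T_1)t^{-\nu}$ is nonnegative and decreasing. By the second mean
value theorem there is $T'\in[T_0,T_1]$ with
\[
|V_2(k,N;T')-V_2(k,N;T_0)|\gg T_0^\nu T_1N^{-k}\ge N^{-4k\delta}.
\]
If $4k\delta<\eps$, one of $T'$ and $T_0$ has the property required in Theorem
\ref{T3}. \qed

\begin{Rem}
In \cite[\S8]{BF} the number of $b\le T$ with $b(b+h)\equiv-1\md N$ is estimated as
$O(T^{1+\eps}/N)$. This fails for $N=m^2+1$, $h=0$, $T=m$, because of the solution
$b=m$ used above.
\end{Rem}

\end{document}
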